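\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\RM}{\mathcal{RM}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Jamming and symmetry in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C25; Secondary 52C17}
\keywords{Rigidity, jamming, spherical codes, kissing problem,
Barnes--Wall lattices}

\begin{document}

\begin{abstract}
A spherical code is jammed if its points cannot move, other than by a common
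rotation, without decreasing the minimal distance. We prove that the kissing
configuration of the Barnes--Wall lattice is jammed in every dimension
$2^k\ge 4$, which answers a question of Cohn, Jiao, Kumar and Torquato. We then
construct exponentially large jammed kissing configurations with transitive
symmetry groups. They come from binary linear codes that attain the
Gilbert--Varshamov bound. Turning to packings in $\R^n$, we determine how long
a period may be needed to unjam a lattice: the answer is $n^{n/2}e^{O(n)}$
spheres per unit cell. Finally, the same authors conjectured that in high
dimensions the kissing number can be attained with no contacts. We do not settle
this conjecture, but we observe that it is true to within a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

The best packings in low dimensions tend to be both symmetrical and rigid. It is
much less clear how these properties are related to each other, or to the
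quality of a packing, when the dimension is large. In this paper we study how
large a symmetrical, rigid arrangement of spherical caps can be.

A \emph{spherical code} is a finite set of unit vectors in $\R^n$, and two of
its points are \emph{neighbors} if the distance between them is the least that
occurs in the code. The code is \emph{jammed} if every continuous motion of the
points that never decreases this distance preserves all the pairwise distances.
It is a \emph{kissing configuration} if distinct points have inner product at
most $1/2$, and a pair of points with inner product exactly $1/2$ is then called
a \emph{contact}. For example, the minimal vectors of a lattice form a kissing
configuration after rescaling. The \emph{kissing number} $\tau_n$ is the
greatest size of a kissing configuration in $\R^n$.

Cohn, Jiao, Kumar and Torquato~\cite{CJKT} began the systematic study of jamming
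for such codes. They proved that the root systems $D_n$ with $n\ge4$ are jammed,
as are the $4320$ minimal vectors of the Barnes--Wall lattice in $\R^{16}$, but
they knew of no family of jammed kissing configurations of more than quadratic
size. They asked whether there are exponentially large ones, and whether the
Barnes--Wall lattices have jammed kissing configurations in all dimensions
$2^k$. Ma, Li, Tao, Qi and Yang~\cite[Theorem~1.5]{Ma} recently answered the
first question by linking together exponentially many copies of $D_n$. Their
construction does not produce lattices or transitive symmetry groups.

In Section~\ref{section:BW} we answer the second question: the Barnes--Wall
kissing configurations are all jammed. Thus, the minimal vectors of a lattice can
form a jammed code of superpolynomial size. In Section~\ref{section:linear} we
show that a transitive symmetry group is compatible even with exponential size.
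Our examples are binary linear codes of length $n=2^k$ and minimal distance
$n/4$, viewed as sets of vertices of a cube. Their rate tends to the
Gilbert--Varshamov bound, which is the best rate known for binary codes with this
distance, whether or not they are jammed. Table~\ref{table:sizes} compares these
families.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
Configuration & Size & Transitive & Lattice\\ \hline
$D_n$ root system \cite{CJKT} & $2n(n-1)$ & yes & yes\\
Barnes--Wall (Theorem~\ref{theorem:BW}) & $n^{(1/2+o(1))\log_2 n}$ & yes & yes\\
Linear codes (Theorem~\ref{theorem:linear}) & $(1.1397\ldots)^{n-o(n)}$ & yes & --\\
Linked copies of $D_n$ \cite{Ma} & $(1.1547\ldots)^{n+o(n)}$ & -- & --
\end{tabular}
\medskip
\caption{Jammed kissing configurations in $\R^n$. In the middle two rows, $n$ is
a power of $2$. A dash marks a property that the construction does not provide.}
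\label{table:sizes}
\end{table}

The same kind of harmonic analysis applies to packings in Euclidean space. A
lattice packing may be rigid as a lattice and yet flexible when it is regarded as
a periodic packing with $N$ spheres per unit cell, and \cite[Section~8]{CJKT}
raises the question of how large $N$ must be taken. Connelly, Shen and
Smith~\cite{CSS} studied the dependence on the period for general periodic
packings, and Malestein and Theran~\cite{MT} gave an algorithm that tests all
periods at once for bar frameworks with rational coordinates. In
Section~\ref{section:period} we prove a bound for lattices that depends only on
the dimension, and we show that it is sharp up to a factor of $e^{O(n)}$.

The most ambitious statement in \cite{CJKT} is the conjecture that in every
sufficiently high dimension, some kissing configuration of size $\tau_n$ has no
contacts. Our results fall short of deciding it. We note in
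Section~\ref{section:nocontacts} that all contacts can be removed at the cost of
either half the points or one extra dimension.

\section{Infinitesimal jamming}\label{section:inf}

An \emph{infinitesimal deformation} of a spherical code $\sC\subset S^{n-1}$ is
a function $v\colon\sC\to\R^n$ such that $\langle x,v(x)\rangle=0$ for all
$x\in\sC$ and such that
\[
\delta(x,y)=\langle v(x),y\rangle+\langle x,v(y)\rangle
\]
is at most $0$ whenever $x$ and $y$ are neighbors. Here $\delta(x,y)$ is the
first-order change in $\langle x,y\rangle$. The deformation is an
\emph{infinitesimal rotation} if $v(x)=\Phi x$ for a skew-symmetric matrix
$\Phi$. Subtracting an infinitesimal rotation from $v$ does not affect $\delta$.
The code is \emph{infinitesimally jammed} if it has no infinitesimal deformations
other than rotations.

We will use three known results. The first is due to Connelly and to Roth and
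Whiteley~\cite{RW} (see \cite[Theorem~2.2]{CJKT}), and the other two are
Corollary~3.4 and Lemma~3.1 of \cite{CJKT}.

\begin{theorem}\label{theorem:CRW}
If a spherical code is infinitesimally jammed, then it is jammed.
\end{theorem}

\begin{proposition}\label{prop:roots}
The root systems $E_8$ and $D_n$ with $n\ge4$ are infinitesimally jammed.
\end{proposition}

\begin{lemma}\label{lemma:sub}
Suppose $\sC'\subseteq\sC$ has the same minimal distance as $\sC$ and is
infinitesimally jammed in its linear span. Then every infinitesimal deformation
of $\sC$ satisfies $\delta(x,y)=0$ for all $x,y\in\sC'$.
\end{lemma}

\section{Kissing configurations of the Barnes--Wall lattices}\label{section:BW}

Let $n=2^k$ with $k\ge2$, and index the standard basis vectors $e_p$ of $\R^n$ by
the points $p\in\F_2^k$. A \emph{$j$-flat} is an affine subspace of dimension
$j$. Let $\sC_j$ be the set of unit vectors
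\begin{equation}\label{eq:flat}
2^{-j/2}\sum_{p\in A}(-1)^{Q(p)}e_p,
\end{equation}
where $A\subseteq\F_2^k$ is a $j$-flat and $Q\colon A\to\F_2$ is a polynomial of
degree at most $2$. In suitable coordinates, the kissing configuration of the
Barnes--Wall lattice $BW_n$ is
\[
\sC=\bigcup_{j\text{ odd}}\sC_j
\]
(see Barnes and Wall~\cite{BW} and Conway and Sloane~\cite[Chapter~5]{SPLAG}).
It has $\prod_{i=1}^k(2^i+2)$ points and maximal inner product $1/2$. For
example, when $k=4$ there are $480$ points in $\sC_1$ and $3840$ in $\sC_3$.

The proof for $k=4$ in \cite{CJKT} holds $\sC_3$ in place by means of root
subsystems that meet $\sC_1$. We will use root subsystems in the same way to hold
each layer in place against the one before it.

\begin{theorem}\label{theorem:BW}
For every $k\ge2$, the kissing configuration of $BW_{2^k}$ is infinitesimally
jammed, and hence jammed.
\end{theorem}

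\begin{proof}
Let $v$ be an infinitesimal deformation of $\sC$. Any two points of $\F_2^k$ form
a $1$-flat, so $\sC_1$ consists of all the vectors $(\pm e_p\pm e_q)/\sqrt2$ with
$p\ne q$. This is the $D_n$ root system, and by Proposition~\ref{prop:roots} we
may subtract an infinitesimal rotation and assume that $v$ vanishes on $\sC_1$.
We will prove by induction that $v$ vanishes on $\sC_j$ for every odd $j$.

Suppose that $3\le j\le k$ and that $v$ vanishes on $\sC_{j-2}$, and let
$x\in\sC_j$ be given by \eqref{eq:flat}. Let $U$ be the linear subspace parallel
to $A$. Choose any flat $A'\supseteq A$ of dimension $\min(j+1,k)$, and extend
$Q$ to a polynomial of degree at most $2$ on $A'$.

Now let $V\subset U$ be any subspace of codimension $2$. The cosets of $V$ that
lie in $A'$ form an affine space $\Omega$ over $\F_2$, of dimension $2$ if $j=k$
and $3$ otherwise. For $B\in\Omega$, let
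\[
f_B=2^{-(j-2)/2}\sum_{p\in B}(-1)^{Q(p)}e_p .
\]
These vectors are orthonormal, and $\pm f_B\in\sC_{j-2}$. If $E$ is a plane in
$\Omega$, then the four cosets in $E$ make up a $j$-flat, and every function from
$E$ to $\F_2$ is a polynomial of degree at most $2$. Therefore
\[
\frac12\sum_{B\in E}\pm f_B\in\sC_j
\]
for all sixteen choices of signs. When $\dim\Omega=2$, these vectors together
with the $\pm f_B$ are the $16+8$ roots of $D_4$. When $\dim\Omega=3$, the planes
are the $14$ words of weight $4$ in the extended Hamming code, and we obtain the
$14\cdot16+16$ roots of $E_8$. In both cases the root system contains $x$,
because the cosets of $V$ in $A$ form a plane.

By Proposition~\ref{prop:roots} and Lemma~\ref{lemma:sub}, we have
$\delta(x,f_B)=0$ for all $B\in\Omega$. Since $v(f_B)=0$, it follows that
$\langle v(x),f_B\rangle=0$. In other words, the function
\[
g(p)=(-1)^{Q(p)}\langle v(x),e_p\rangle
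\]
sums to zero on each coset of $V$ in $A'$. Note that $g$ does not depend on $V$.

Let $A''$ be a coset of $U$ in $A'$. Each affine function
$\ell\colon A''\to\F_2$ is constant on the cosets of some subspace $V\subset U$
of codimension $2$, and hence
\[
\sum_{p\in A''}(-1)^{\ell(p)}g(p)=0 .
\]
By Fourier inversion, $g$ vanishes on $A''$, and thus on all of $A'$. Every point
of $\F_2^k$ lies in some choice of $A'$, so $v(x)=0$, as desired.
\end{proof}

\section{Jammed linear codes}\label{section:linear}

A binary linear code $\sB\subseteq\F_2^n$ gives rise to the spherical code
consisting of the points
\[
x_c=n^{-1/2}\sum_p(-1)^{c(p)}e_p
\]
with $c\in\sB$. The group $\sB$ acts transitively on these points by sign
changes. If $c$ and $c'$ are at Hamming distance $d$, then
$\langle x_c,x_{c'}\rangle=1-2d/n$, so we obtain a kissing configuration when the
minimal distance of $\sB$ is at least $n/4$.

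We continue to take $n=2^k$ and to index the coordinates by $\F_2^k$. The
second-order Reed--Muller code $\RM(2,k)$ consists of the polynomials of degree
at most $2$. It has dimension $1+k(k+1)/2$ and minimal distance $n/4$, which is
attained by the indicator functions of the flats of codimension $2$ (see
MacWilliams and Sloane~\cite[Chapter~13]{MS}). By a \emph{copy} of $\RM(2,k)$ we
mean its image under an arbitrary permutation of the $n$ coordinates.

\begin{proposition}\label{prop:copies}
Let $k\ge3$, and let $\sB\subseteq\F_2^n$ be a linear code of minimal distance
$n/4$ that is generated by copies of $\RM(2,k)$. Then the corresponding kissing
configuration is infinitesimally jammed.
\end{proposition}

We will decompose deformations according to the characters of $\sB$. The
following lemma deals with one character and one copy.

\begin{lemma}\label{lemma:character}
Let $k\ge3$, let $\lambda\colon\RM(2,k)\to\F_2$ be linear, and let
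$a\colon\F_2^k\to\R$ be a nonzero function with sum zero. Suppose that $a$ sums
to zero on every flat $B$ of codimension $2$ whose indicator function satisfies
$\lambda(1_B)=0$. Then there are distinct points $p,q\in\F_2^k$ such that $a$ is
a multiple of $e_p-e_q$ and $\lambda(c)=c(p)+c(q)$ for all $c\in\RM(2,k)$.
\end{lemma}

\begin{proof}
Let $\sA$ be the $(k+1)$-dimensional space of affine functions from $\F_2^k$ to
$\F_2$. For $\ell\in\sA$, set
\[
\widehat a(\ell)=\sum_{r\in\F_2^k}(-1)^{\ell(r)}a(r).
\]
Then $\widehat a(\ell+1)=-\widehat a(\ell)$ and $\widehat a(0)=\widehat a(1)=0$.
If $1$, $\ell$ and $m$ are linearly independent in $\sA$, then $\ell m$ is the
indicator function of a flat of codimension $2$, and the sum of $a$ on this flat
is $\big(\widehat a(\ell+m)-\widehat a(\ell)-\widehat a(m)\big)/4$. For such
$\ell$ and $m$, our hypothesis therefore says that
\begin{equation}\label{eq:additive}
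\lambda(\ell m)=0\quad\text{implies}\quad
\widehat a(\ell+m)=\widehat a(\ell)+\widehat a(m).
\end{equation}

First, we show that $\widehat a$ vanishes on
$K=\{\ell\in\sA:\lambda(\ell)=0\}$. Let $\ell\in K$ be nonconstant. The functions
$m\in\sA$ with $\lambda(\ell m)=0$ form a space of dimension at least $k\ge3$, so
we can choose one outside the span of $1$ and $\ell$. Because $\ell^2=\ell$, we
also have $\lambda(\ell(\ell+m))=0$. Applying \eqref{eq:additive} twice gives
\[
\widehat a(m)=\widehat a(\ell)+\widehat a(\ell+m)
=2\widehat a(\ell)+\widehat a(m),
\]
and hence $\widehat a(\ell)=0$.

Since $a\ne0$, there is some $m_0\in\sA$ with $\widehat a(m_0)\neq0$. Neither
$m_0$ nor $m_0+1$ can lie in $K$, so $\lambda(m_0)=\lambda(m_0+1)=1$ and
$\lambda(1)=0$. Every linear functional on $\sA$ that sends $1$ to $1$ is
evaluation at a point. Thus, there are points $p$ and $q$ such that
\[
\lambda(\ell m_0)=\ell(p)\qquad\text{and}\qquad
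\lambda\big(\ell(m_0+1)\big)=\ell(q)
\]
for all $\ell\in\sA$. Adding these equations shows that
$\lambda(\ell)=\ell(p)+\ell(q)$, and in particular $p\ne q$.

Next, we claim that
\begin{equation}\label{eq:sign}
\widehat a(\ell)=-(-1)^{\lambda(\ell m)}\,\widehat a(m)
\qquad\text{for all }\ell,m\in\sA\setminus K.
\end{equation}
Replacing $\ell$ with $\ell+1$ negates both sides, so we may assume that
$\lambda(\ell m)=0$, which rules out $\ell=m$. If $\ell=m+1$, then the claim is
clear. Otherwise $1$, $\ell$ and $m$ are independent, and the claim follows from
\eqref{eq:additive} because $\ell+m\in K$.

Taking $m=m_0$ in \eqref{eq:sign} and setting $t=-\widehat a(m_0)/2$, we find
that
\[
\widehat a(\ell)=t\big((-1)^{\ell(p)}-(-1)^{\ell(q)}\big)
\]
for $\ell\notin K$. For $\ell\in K$ both sides are zero, and therefore
$a=t(e_p-e_q)$. Substituting this formula into \eqref{eq:sign} yields
\[
\lambda(\ell m)=1+\ell(p)+m(p)=\ell(p)m(p)+\ell(q)m(q)
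\]
for $\ell,m\notin K$, since then $\ell(q)=\ell(p)+1$ and $m(q)=m(p)+1$. The
complement of $K$ spans $\sA$, so these products $\ell m$ span $\RM(2,k)$. This
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:copies}]
Let $W\subset\sB$ be the set of words that correspond to flats of codimension $2$
in one of the given copies of $\RM(2,k)$. Then $x_c$ and $x_{c+w}$ are neighbors
for all $c\in\sB$ and $w\in W$.

Let $v$ be an infinitesimal deformation. Each word in $W$ is one of four words
$w_1,\dots,w_4\in W$ that come from parallel flats. Their supports partition the
coordinates, so $\sum_i x_{c+w_i}=2x_c$, and
\[
\sum_{c\in\sB}\sum_{i=1}^4\delta(x_c,x_{c+w_i})
=2\sum_{c\in\sB}\langle v(x_c),2x_c\rangle=0 .
\]
No term on the left is positive, and hence $\delta(x_c,x_{c+w})=0$ for all
$c\in\sB$ and $w\in W$.

By Fourier analysis on $\sB$, we can write
\[
\langle v(x_c),e_p\rangle=(-1)^{c(p)}\sum_\lambda(-1)^{\lambda(c)}a_\lambda(p),
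\]
where $\lambda$ runs over the linear maps from $\sB$ to $\F_2$ and
$a_\lambda\in\R^n$. The equations $\langle v(x_c),x_c\rangle=0$ say that each
$a_\lambda$ has sum zero. Using this fact, we compute
\[
\delta(x_c,x_{c+w})=-2n^{-1/2}\sum_\lambda(-1)^{\lambda(c)}
\big(1+(-1)^{\lambda(w)}\big)\sum_{p\,:\,w(p)=1}a_\lambda(p).
\]
Since this quantity vanishes for all $c$, the function $a_\lambda$ sums to zero
on the support of every $w\in W$ with $\lambda(w)=0$.

Suppose $a_\lambda\neq0$, and apply Lemma~\ref{lemma:character} to each of the
copies. We find that $a_\lambda=t(e_p-e_q)$ and that $\lambda(c)=c(p)+c(q)$ on
that copy. The pair $\{p,q\}$ is the support of $a_\lambda$, so it is the same
for all the copies. Because they generate $\sB$, the formula for $\lambda$ holds
throughout $\sB$. The contribution of $\lambda$ to $v(x_c)$ is therefore
\[
t\big((-1)^{c(q)}e_p-(-1)^{c(p)}e_q\big)
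=t\sqrt n\,\big(\langle x_c,e_q\rangle e_p-\langle x_c,e_p\rangle e_q\big).
\]
This is an infinitesimal rotation, and summing over $\lambda$ shows that $v$ is
one as well.
\end{proof}

It remains to generate a large code without lowering the minimal distance. We
will use random permutations and a union bound, as in the usual proof of the
Gilbert--Varshamov bound.

\begin{theorem}\label{theorem:linear}
Let $0<\rho<\frac34\log_23-1=0.1887\ldots\,$. If $n$ is a sufficiently large
power of $2$, then there is an infinitesimally jammed kissing configuration in
$\R^n$ that has at least $2^{\rho n}$ points and a transitive symmetry group.
\end{theorem}

\begin{proof}
Let $R$ be the subcode of $\RM(2,k)$ consisting of the polynomials that vanish at
the origin. It has dimension $d=k(k+1)/2$. Its nonzero words have weights between
$n/4$ and $3n/4$, since their complements are also nonzero words of $\RM(2,k)$.
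Let $m=\lceil\rho n/d\rceil$, choose permutations $\pi_1,\dots,\pi_m$ of the
coordinates independently and uniformly at random, and let
$\sB=\sum_i\pi_i\RM(2,k)$. The words of $\sB$ have the form
\begin{equation}\label{eq:word}
b+\pi_1c_1+\dots+\pi_mc_m,
\end{equation}
where $b$ is constant and $c_1,\dots,c_m\in R$. We will show that with
probability tending to $1$, the word \eqref{eq:word} has weight at least $n/4$
whenever $(b,c_1,\dots,c_m)\ne0$. Then $\sB$ has minimal distance $n/4$ and
dimension $md+1>\rho n$, and Proposition~\ref{prop:copies} applies.

If at most one $c_i$ is nonzero, then there is nothing to prove. Suppose that at
least $j\ge2$ of them are nonzero. Select $j$ of these, and condition on all the
other permutations. For a selected index $i$, the word $\pi_ic_i$ is uniformly
distributed among the words of some weight $\theta_in$, where
$1/4\le\theta_i\le3/4$. A word whose bits are independently equal to $1$ with
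probability $\theta_i$ has this weight with probability at least $1/(n+1)$, and
conditionally on that event it has the same distribution as $\pi_ic_i$. Thus, we
may replace the selected words with such independent words, at the cost of a
factor of $(n+1)^j$.

After this replacement, the bits of \eqref{eq:word} are independent. Because
$|1-2\theta_i|\le1/2$, each is equal to $1$ with probability at least
$r_j=(1-2^{-j})/2\ge3/8$. By the Chernoff bound, the original word has weight
less than $n/4$ with probability at most $(n+1)^j2^{-\gamma_jn}$, where
\[
\gamma_j=\frac14\log_2\frac1{4r_j}+\frac34\log_2\frac3{4(1-r_j)} .
\]
We have $\gamma_2>0$, and $\gamma_j\to\frac34\log_23-1$ as $j\to\infty$.

Fix $J\ge2$ with $\gamma_J>\rho$. At most $2(m2^d)^J$ tuples
$(b,c_1,\dots,c_m)$ have fewer than $J$ nonzero words $c_i$. We use $j=2$ for
those among them that have at least two, and $j=J$ for the tuples that have at
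least $J$. The total probability of failure is at most
\[
2(m2^d)^J(n+1)^22^{-\gamma_2n}+2^{md+1}(n+1)^J2^{-\gamma_Jn}.
\]
Since $d=O(\log^2n)$ and $md\le\rho n+d$, both terms tend to zero.
\end{proof}

\section{The period needed to unjam a lattice}\label{section:period}

Let $\Lambda\subset\R^n$ be a lattice, let $S$ be its set of minimal vectors, and
let $\Lambda'$ be a sublattice of finite index. A \emph{motion with period
$\Lambda'$} is a function $u(x)=Mx+v(x)$ from $\Lambda$ to $\R^n$, where $v$ is
$\Lambda'$-periodic and $M$ is a matrix with $\tr M\le0$, such that
\begin{equation}\label{eq:motion}
\langle s,u(x+s)-u(x)\rangle\ge0\qquad\text{for all }x\in\Lambda
\text{ and }s\in S.
\end{equation}
These conditions say that, to first order, the unit cell does not grow and
touching spheres do not approach each other. We call $\Lambda$ \emph{jammed with
period $\Lambda'$} if $M$ is skew-symmetric and $v$ is constant for every such
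motion. This is the infinitesimal form of strict jamming, and in Euclidean space
it is equivalent to the corresponding statement about continuous motions (see
Donev, Torquato, Stillinger and Connelly~\cite{DTSC}).

Suppose that $\Lambda$ is jammed with period $\Lambda$ but not with every period.
Let $N(\Lambda)$ be the least index of a period with which it is not jammed. For
example, $N(\Lambda_9)=2$ for the laminated lattice in nine dimensions (see
\cite[Section~8]{CJKT}). We write $V_n$ for the volume of the unit ball in
$\R^n$, so that $1/V_n=n^{n/2}e^{O(n)}$.

\begin{theorem}\label{theorem:period}
Every such lattice $\Lambda\subset\R^n$ satisfies $N(\Lambda)\le2^n/V_n$. For all
sufficiently large $n$, there is one with $N(\Lambda)\ge2^{-n/2-2}/V_n$.
\end{theorem}

The proof rests on the following criterion. It specializes the character
decomposition used in \cite{CSS} to lattices, and it is closely related to
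Sch\"urmann's study of floating lattices~\cite{S}.

\begin{lemma}\label{lemma:period}
Suppose $\Lambda$ is jammed with period $\Lambda$. Then it fails to be jammed
with period $\Lambda'$ if and only if there is a nontrivial character $\chi$ of
$\Lambda/\Lambda'$ such that $\{s\in S:\chi(s)\ne1\}$ does not span $\R^n$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:motion} over $x\in\Lambda/\Lambda'$ shows that $x\mapsto Mx$
is a motion with period $\Lambda$, so $M$ is skew-symmetric. For each $s\in S$,
the numbers $\langle s,v(x+s)-v(x)\rangle$ are then nonnegative and have average
zero, so they all vanish. If we write $v(x)=\sum_\chi\chi(x)v_\chi$ with
$v_\chi\in\C^n$, then this means that
\[
(\chi(s)-1)\langle s,v_\chi\rangle=0
\]
for all $s$ and $\chi$, where the inner product is extended bilinearly. If $v$ is
not constant, then $v_\chi\ne0$ for some nontrivial $\chi$, and the real and
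imaginary parts of $v_\chi$ are orthogonal to every $s\in S$ with $\chi(s)\ne1$.

Conversely, if $\chi$ is nontrivial and $w\neq0$ is orthogonal to all such $s$,
then $v(x)=\operatorname{Re}(\chi(x))\,w$ is a nonconstant motion with $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:period}]
By Lemma~\ref{lemma:period}, there are a nontrivial character $\chi$ and a linear
hyperplane $H$ such that $\chi(s)=1$ for all $s\in S\setminus H$, and $\Lambda$
is not jammed with period $\ker\chi$.

The set $S\setminus H$ must span $\R^n$. Otherwise $S$ would lie in the union of
two hyperplanes, and the product of their equations would give a nonzero
symmetric matrix $M$ with $\langle s,Ms\rangle=0$ for all $s\in S$. One of
$\pm M$ has nonpositive trace, which would contradict jamming with period
$\Lambda$.

Thus, $\ker\chi$ contains $n$ linearly independent minimal vectors. If their
length is $r$, then $\vol(\R^n/\ker\chi)\le r^n$ by Hadamard's inequality. On the
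other hand, $\vol(\R^n/\Lambda)\ge V_n(r/2)^n$, because the balls of radius $r/2$
about the points of $\Lambda$ form a packing. It follows that
\[
N(\Lambda)\le[\Lambda:\ker\chi]\le2^n/V_n .
\]

For the lower bound, we enlarge the root lattice $D_n\subset\Z^n$ by
Minkowski--Hlawka averaging. When $n$ is large, Bertrand's postulate provides a
prime $p$ with
\[
2^{-n/2-2}/V_n\le p\le2^{-n/2-1}/V_n,
\]
and $p\ge n^{3/2}$. Choose a one-dimensional subspace of $D_n/pD_n$ uniformly at
random, and let $\Lambda$ consist of the vectors $y/p$ such that $y\in D_n$
reduces to an element of this subspace. Then $\Lambda$ contains $D_n$ with index
$p$. For $y\in D_n\setminus pD_n$, the probability that $y/p\in\Lambda$ is
$(p-1)/(p^n-1)\le p^{1-n}$. A ball of radius $R$ contains at most
$V_n(R+\sqrt n/2)^n$ points of $\Z^n$, so the expected number of vectors in
$\Lambda\setminus D_n$ of length at most $\sqrt2$ is bounded by
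\[
p^{1-n}V_n\Big(\sqrt2\,p+\frac{\sqrt n}2\Big)^n
\le p\,2^{n/2}V_n\,e^{1/(2\sqrt2)}<1 .
\]
We can therefore choose $\Lambda$ so that $S$ consists of just the roots
$\pm e_i\pm e_j$.

This lattice is jammed with period $\Lambda$. Indeed, suppose $\tr M\le0$ and
$\langle s,Ms\rangle\ge0$ for all $s\in S$. The sum of these numbers is a positive
multiple of $\tr M$, so they all vanish. That is,
$M_{ii}+M_{jj}\pm(M_{ij}+M_{ji})=0$ for all $i\ne j$, and hence $M$ is
skew-symmetric. By Lemma~\ref{lemma:period}, the lattice is not jammed with
period $D_n$.

Finally, suppose it is not jammed with period $\Lambda'$, and let $\chi$ be a
nontrivial character of $\Lambda/\Lambda'$ that equals $1$ on all the roots
outside a hyperplane $H$. For any root $s$, the roots $t$ with
$\langle s,t\rangle=1$ span $\R^n$. If $s\in H$, we can thus choose such a $t$
outside $H$. Then $s-t$ is also a root outside $H$, and
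$\chi(s)=\chi(t)\chi(s-t)=1$. It follows that $\chi$ is trivial on $D_n$, so it
has order $p$, and $p$ divides $[\Lambda:\Lambda']$. Hence $N(\Lambda)=p$.
\end{proof}

\section{Kissing configurations with no contacts}\label{section:nocontacts}

Let $\tau_n^*$ be the greatest size of a kissing configuration in $\R^n$ with no
contacts. The conjecture from \cite{CJKT} is that $\tau_n^*=\tau_n$ for large
$n$. The following bounds are elementary. The first uses the familiar device of
expanding a spherical cap, which also underlies the standard comparisons between
packing problems at different angles (see, for example, Cohn and
Zhao~\cite{CZ}).

\begin{proposition}\label{prop:nocontacts}
For all $n\ge2$, we have $\tau_n^*\ge\tau_n/2$ and $\tau_{n+1}^*\ge\tau_n$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be a kissing configuration in $\R^n$. Choose a unit vector
$e$ that is orthogonal to none of these points, and set
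$h_i=\langle x_i,e\rangle$. After replacing $e$ with $-e$ if necessary, at least
half of the $h_i$ are positive. Choose $t\in(0,1)$ smaller than all the positive
$h_i$, and for these indices let
\[
y_i=\frac{\sqrt{1-t^2}\,(x_i-h_ie)+(h_i-t)e}{1-th_i}.
\]
A direct calculation gives
\[
1-\langle y_i,y_j\rangle
=\frac{1-t^2}{(1-th_i)(1-th_j)}\big(1-\langle x_i,x_j\rangle\big).
\]
The fraction is greater than $1$. Thus, the $y_i$ are unit vectors, and
$\langle y_i,y_j\rangle<1/2$ for $i\ne j$.

For the second bound, let $a_i=4^{-i}$ and
$z_i=\big(\sqrt{1-a_i^2}\,x_i,a_i\big)\in S^n$ for $1\le i\le N$. If $i<j$, then
\[
\langle z_i,z_j\rangle\le\frac12\Big(1-\frac{a_i^2+a_j^2}2\Big)+a_ia_j
=\frac12-\frac{a_i(a_i-4a_j)+a_j^2}4<\frac12,
\]
as desired.
\end{proof}

\section{Open problems}

The main question we have left open is whether $\tau_n^*=\tau_n$ in high
dimensions. It would already be interesting to replace the constant $1/2$ in
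Proposition~\ref{prop:nocontacts} with a larger one.

Can the minimal vectors of a lattice form a jammed code that is much larger than
the Barnes--Wall configuration? Laarhoven and Kominers~\cite{LK} and Bennett,
Hhan, Li and Stephens-Davidowitz~\cite{BHLS} have recently found lattices with
$e^{c\sqrt n}$ minimal vectors, but we do not know whether those configurations
are jammed. We have not been able to turn the codes of
Theorem~\ref{theorem:linear} into lattices with exponentially many minimal
vectors.

Theorem~\ref{theorem:linear} is probabilistic and applies only when $n$ is a
power of $2$. We expect that the restriction on $n$ can be removed, and we would
like to have explicit examples. By Proposition~\ref{prop:copies}, it would
suffice to exhibit suitable permutations. We also do not know whether a
transitive configuration can close the gap between the last two rows of
Table~\ref{table:sizes}.

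Finally, the packings that give the lower bound in Theorem~\ref{theorem:period}
have disconnected contact graphs. How large can $N(\Lambda)$ be when $\Lambda$ is
generated by its minimal vectors, and what is the sharp bound for strictly jammed
packings with a given number of spheres per unit cell?

\end{document}
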